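\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{Horizon-Free Index Policies and Iterated-Logarithm Regret}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{index policy} for a multi-armed bandit scores each arm using only that arm's own history, and pulls the arm with the highest score. We determine how well such a policy can do when it is not tuned to the horizon $T$. With $K$ arms and rewards in $[0,1]$, the optimal worst-case regret is of order $T\ln K/\Lambda(T)$, where $\Lambda(T)=\ln T\cdot\ln\ln T\cdot\ln\ln\ln T\cdots$, and the leading constant tends to $1/2$ as $K$ grows. The optimal order is $T/\Lambda(T)^2$ if the indices can share a random shock, and the optimal Bayes regret is of order $T/\Lambda(T)^3$. On fixed instances, regret can be a fractional iterate of the logarithm, and we characterize the attainable orders.
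\end{abstract}

\section{Introduction}

Since Gittins and Jones (1974), much of the theory of learning by experimentation has been expressed in terms of indices. Each arm receives a score that depends only on what happened when that arm was pulled, and the agent pulls the arm with the highest score. Policies of this form are exactly optimal for a Bayesian with independent priors and a given discount factor (Gittins, 1979). They also attain the minimax regret rate $\sqrt{KT}$ with $K$ arms and a given horizon $T$ (Audibert and Bubeck, 2009). In both cases the index is tuned to the length of the problem. The familiar policies that need no tuning leave the class: anytime upper confidence bounds read the calendar, and Thompson sampling redraws the scores of idle arms. This paper determines what a single index policy can achieve across all horizons.

Gore and Kalyanakrishnan (2026) recently raised this question for fixed instances. They showed that no index policy has polylogarithmic regret on every instance, while subpolynomial regret is attainable. We find the exact frontier between these two bounds. We also find the optimal worst-case and Bayes rates, for which, to our knowledge, the only available lower bounds were the ones that apply to all policies, of orders $\sqrt{KT}$ and $(\ln T)^2$. The true rates turn out to be almost linear.

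Section 2 sets up the model and introduces two functions. One is $\Lambda(T)$, the product of those iterated logarithms of $T$ that exceed 1. The other is a super-logarithm $L$, which satisfies $L(e^x)=L(x)+1$. Sections 4 to 6 establish the following rates.

\begin{center}
\begin{tabular}{|l|l|l|}
\hline
Criterion & Best index policy & Result\\
\hline\hline
Worst case & $T\ln K/\Lambda(T)$ & Theorem \ref{thm:worst}\\
Worst case, with a common shock & $T/\Lambda(T)^2$ & Theorem \ref{thm:bayes}\\
Bayes, uniform prior & $T/\Lambda(T)^3$ & Theorem \ref{thm:bayes}\\
Fixed instance & fractional iterate of $\ln$ & Theorem \ref{thm:fixed}\\
\hline
\end{tabular}
\end{center}

In each of the first three rows, one explicit policy attains the rate at all horizons, and every index policy does at least this badly, up to a constant, at infinitely many horizons. The last row describes a budget constraint. If regret against means $p>q$ is the $s(p,q)$-th iterate of the logarithm, then the numbers $s(p,q)$ add up to at most 1 along any increasing chain of means. For continuous positive targets there is no other restriction. The index ``sample mean minus $L(\text{number of pulls})$'' attains the worst-case rate and exhausts this budget.

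The lower bounds rest on the argument in Section 3. Draw each arm's rewards in advance. The number of pulls an arm receives before its index first falls below a given threshold then does not depend on the other arms, so it can be compared across instances. Low regret forces this number to multiply whenever the arm's mean rises slightly. If regret is too low, a long sequence of small increases fits inside the unit interval. An arm at the top of the sequence then holds the threshold for an enormous number of pulls, while a still better arm that was briefly unlucky has to wait.

\subsection{Related Work}

\subsubsection{Index Policies and Regret}

For unrestricted policies, the optimal regret is logarithmic on fixed instances (Lai and Robbins, 1985), of order $\sqrt{KT}$ in the worst case (Auer, Cesa-Bianchi, Freund, and Schapire, 2002; Audibert and Bubeck, 2009), and of order $(\ln T)^2$ under regular priors (Lai, 1987). Knowing the horizon is not essential for such policies. Degenne and Perchet (2016) attain $O(\sqrt{KT})$ with scores that depend on the current date, and Thompson sampling comes within a logarithmic factor of this rate (Agrawal and Goyal, 2017). Rothschild (1974) showed that an optimizing agent who discounts the future may settle on the wrong arm, and Bather (1980) restored long-run optimality by randomizing afresh in each period.

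The closest paper is Gore and Kalyanakrishnan (2026), who call our policies ``asynchronous local index algorithms.''\footnote{With three or more arms they also allow ties to be broken by a choice function that does not come from any ranking of the arms. We do not treat such rules.} They embed a two-armed instance in a three-armed one and deduce that regret rates must compose. Together with the Lai--Robbins bound, this excludes polylogarithmic regret. They also construct families of rates that are closed under composition, and a policy with subpolynomial regret. Our Theorem \ref{thm:fixed} builds on the idea that rates compose, and turns it into a necessary and sufficient condition. Theorems \ref{thm:worst} and \ref{thm:bayes} concern different criteria. They need chains of instances whose length grows without bound and whose gaps vanish, so their proofs cannot afford to lose a constant amount of probability at each link.

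\subsubsection{Couplings and Iterated Logarithms}

Fudenberg and He (2021) compare index policies by fixing in advance the outcome of each successive use of each strategy, and then counting how often one strategy is used before the $k$-th use of another. Our Lemma \ref{lem:order} uses this response-path coupling. We combine it with the running minimum of the index, which is the ``prevailing charge'' in Weber's (1992) proof of the index theorem. The change of measure that closes our lower bounds is that of Lai and Robbins (1985). The use of one threshold to compare a chain of independent random variables is related to the bound of $3/4$ for nontransitive dice (Usiskin, 1964).

Up to an additive constant, $L$ is the generalized logarithm of Clenshaw and Olver (1984). Sums of all the iterated logarithms, like $\ln\Lambda$, appear in the cost of unbounded search (Bentley and Yao, 1976).

\section{Index Policies}

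This section defines the policies and the performance criteria. It then gives the two examples that attain our worst-case and Bayes bounds.

\subsection{Bandits, Indices, and Regret}

There are $K\ge2$ arms. An \emph{instance} $\nu$ assigns each arm $i$ a distribution on $[0,1]$, with mean $\mu_i$. Write $\mu^*=\max_i\mu_i$ and $\Delta_i=\mu^*-\mu_i$. The $n$-th pull of arm $i$ yields $X_{i,n}$, and these rewards are independent draws from the arms' distributions. Let $\hat\mu_i(n)$ be the average of $X_{i,1},\dots,X_{i,n}$. Each arm also has a private random seed $U_i$, independent of the other seeds and of the rewards.

\begin{defn}
An \emph{index policy} gives arm $i$, after $n\ge0$ pulls, the index
\[
I_i(n)=\iota_i(X_{i,1},\dots,X_{i,n};U_i),
\]
where $\iota_i$ is a measurable function. In each period it pulls the arm whose current index is highest.
\end{defn}

The functions $\iota_i$ may depend on $i$ and $K$, and need not be monotone or continuous. Indices take values in $[-\infty,\infty]^d$ for some finite $d$, ordered lexicographically. We append the arm's label as a last coordinate, so that distinct arms never tie. The leading case is a real-valued index with ties broken by a fixed ranking.\footnote{Real indices with fresh uniform tie-breaking are also covered. Attach an independent standard exponential variable to each visit of an arm to an index value. As a second coordinate, use minus the sum of these variables over the arm's visits to its current value. Once some arm has been pulled at an index below $x$, at most one arm is ever at or above $x$, so there are no more ties for the lead at $x$. Before then, the arms at $x$ run a race of independent Poisson processes, which selects uniformly at each step.}

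Greedy play, the Gittins policy for a fixed discount factor, and upper confidence bounds tuned to a fixed horizon are all index policies. We hold the policy fixed and let the horizon grow.

Let $N_i(T)$ be the number of pulls of arm $i$ in the first $T$ periods.

\begin{defn}
The \emph{regret} on instance $\nu$ is $R(T;\nu)=\sum_i\Delta_i\,\E N_i(T)$. The \emph{worst-case regret} is $R^*(T)=\sup_\nu R(T;\nu)$. The \emph{Bayes regret} $\bar R(T)$ is the average of $R(T;\nu)$ over Bernoulli instances whose means are independent and uniform on $[0,1]$. For $p>q$, $R(T;p,q)$ is the largest regret among the $K$ Bernoulli instances in which one arm has mean $p$ and all the others have mean $q$.
\end{defn}

Replacing the uniform prior by any density on $[0,1]^K$ that is bounded above and away from zero changes $\bar R$ by at most a constant factor.

\subsection{Iterated Logarithms}

Let $\Lambda(x)=1$ for $1\le x\le e$, and $\Lambda(x)=\ln x\cdot\Lambda(\ln x)$ for $x\ge e$. Define
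\[
L(x)=\int_1^x\frac{dy}{y\,\Lambda(y)}\quad\text{for }x\ge1,
\qquad L(x)=x-1\quad\text{for }0\le x\le1.
\]

\begin{lem}\label{lem:L}
(i) $L$ is an increasing bijection from $[0,\infty)$ to $[-1,\infty)$, and $L(e^x)=L(x)+1$ for $x\ge0$.

(ii) $\Lambda$ is nondecreasing. For $x\ge y\ge e$,
\[
\ln x\le\Lambda(x)\le(\ln x)^2\quad\text{and}\quad\frac{\Lambda(x)}{\Lambda(y)}\le\Big(\frac{\ln x}{\ln y}\Big)^2 .
\]

(iii) For each $\gamma>0$, both $L(x^\gamma)-L(x)$ and $L(\gamma x)-L(x)$ tend to 0 as $x\to\infty$. Consequently, if $L(y)\le L(x)-\eta$ for a fixed $\eta>0$, then $y=o(x^\gamma)$ for every $\gamma>0$.
\end{lem}

By part (i), subtracting 1 from $L$ amounts to taking a logarithm. For $0\le\sigma\le1$ and $x\ge1$ we therefore define the \emph{fractional iterate}
\[
\ln^{[\sigma]}x=L^{-1}\big(L(x)-\sigma\big).
\]
Thus $\ln^{[0]}x=x$ and $\ln^{[1]}x=\ln x$, and applying $\ln^{[1/2]}$ twice to a large number gives its logarithm. All proofs are collected in the Appendix.

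\subsection{Two Examples}

In the policies we construct, an arm that has never been pulled has index $+\infty$.

\begin{example}
The \emph{penalized policy} with parameter $\kappa>0$ has index
\[
I_i(n)=\hat\mu_i(n)-\kappa L(n).
\]
The penalty grows without bound, so no arm is abandoned forever. To see roughly how the policy behaves, note that $L(n)$ has slope $1/\Lambda(n)$ in $\ln n$. Equal indices thus correspond to shares of play proportional to $\exp(\mu_i\Lambda(T)/\kappa)$, a logit rule whose precision rises slowly with time. \hfill$\blacklozenge$
\end{example}

\begin{example}
Let $B_i(n)=\hat\mu_i(n)+n^{-1/4}$. The \emph{rounded policy} with phase $\omega\in[0,1)$ has the lexicographic index
\[
I_i(n)=\big(\lfloor B_i(n)-2L(n)+\omega\rfloor,\ B_i(n)\big).
\]
Among arms with the highest first coordinate, it pulls the one with the best optimistic estimate. The penalty matters only when it carries an arm across an integer, so the exploration it causes is concentrated in rare episodes. \hfill$\blacklozenge$
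\end{example}

\section{Comparing Arms across Instances}

For $n\ge1$, let
\[
J_i(n)=\min_{0\le m<n}I_i(m).
\]
This is the lowest index at which arm $i$ must be selected if it is to receive $n$ pulls. It depends only on the arm's seed and its first $n-1$ rewards. These running minima determine the order of pulls.

\begin{lem}\label{lem:order}
If $a\ne b$ and $J_a(n)>J_b(m)$, then arm $b$ is not pulled for the $m$-th time until arm $a$ has been pulled $n$ times. Hence, if arm $b$ has mean $p$ and all other arms have means at most $q<p$, then for all positive integers $m,n,h$,
\[
R(m+hn;\nu)\ \ge\ (p-q)\,hn\cdot\PP\big(J_a(n)>J_b(m)\text{ for at least $h$ arms }a\ne b\big).
\]
\end{lem}

The next result links many instances together. For $\alpha\in(0,1)$ and an integer $1\le h\le K-1$, let $w=w(\alpha,h)$ be the probability that a $\text{Binomial}(K-1,\alpha)$ variable is at least $h$.

\begin{prop}\label{prop:chain}
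Fix an index policy, means $0<p_0<\dots<p_k<p^*<1$, and positive integers $n_0,\dots,n_k$. Suppose that
\begin{equation}\label{eq:link}
R(n_j+hn_{j-1};p_j,p_{j-1})\ \le\ (1-\alpha)\,wh\,(p_j-p_{j-1})\,n_{j-1}\qquad\text{for }j=1,\dots,k.
\end{equation}
Then
\begin{equation}\label{eq:close}
R(n_0+n_k;p^*,p_k)\ \ge\ \alpha(1-\alpha)(p^*-p_k)(1-p^*)^{n_0}\,n_k .
\end{equation}
\end{prop}

The proof picks one threshold and shows by induction that any arm with mean $p_j$ stays weakly above it for $n_j$ pulls with probability at least $\alpha$. The same $\alpha$ is recovered at every link, which is why the constants in \eqref{eq:close} do not deteriorate with $k$. The factor $(1-p^*)^{n_0}$ is the cost of making the best arm look like an arm with mean $p_0$ on its first $n_0$ pulls.

\section{Worst-Case Regret}

Define
\[
c_K=\inf\ \limsup_{T\to\infty}\frac{\Lambda(T)\,R^*(T)}{T},
\]
where the infimum is over all index policies for $K$ arms.

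\begin{thm}\label{thm:worst}
For every $K\ge2$,
\[
\frac{\ln K}{40}\le c_K\le\frac{\ln K}{2},
\]
and $c_K/\ln K\to1/2$ as $K\to\infty$. The lower bounds use only Bernoulli instances. For every $\kappa>1/2$, the penalized policy satisfies $R^*(T)\le(\kappa+o(1))\,T\ln K/\Lambda(T)$.
\end{thm}

In particular, no index policy has worst-case regret $O(T/(\ln T)^{1+\epsilon})$ for any $\epsilon>0$. The lower bound cannot hold at a horizon named in advance, because the policy could be tuned to that horizon.

Here is the intuition for the rate when $K$ is large. Suppose regret per period is at most $\epsilon(n)$ at horizons near $n$. Proposition \ref{prop:chain} then lets us multiply the number of pulls by nearly $K$ while raising the mean by about $\epsilon(n)$. Going from $n_0$ pulls to $T$ pulls uses an interval of means of length about
\[
\frac1{\ln K}\int_{n_0}^T\frac{\epsilon(n)}{n}\,dn .
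\]
If $n_0$ is somewhat smaller than $\ln\ln T$, conclusion \eqref{eq:close} gives more regret than we assumed, so this interval cannot fit inside $[0,1]$. The integral must therefore be at least about $\ln K$ over every range that spans two logarithms. By Lemma \ref{lem:L}(i), the function $\epsilon=\ln K/(2\Lambda)$ just meets this requirement.

\section{Common Shocks and Bayes Regret}

So far the arms have randomized independently. An \emph{index policy with a common shock} lets all the functions $\iota_i$ depend on one more random variable $\omega$, which is drawn once and is independent of the rewards and seeds. The instance is chosen without knowledge of $\omega$, and regret is averaged over $\omega$. Ordinary index policies are the special case of a constant shock.

\begin{thm}\label{thm:bayes}
For each $K\ge2$ there are constants $0<c<C<\infty$ with the following properties.

(i) Every index policy with a common shock satisfies
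\[
\limsup_{T\to\infty}\frac{\Lambda(T)^2R^*(T)}{T}\ge c
\qquad\text{and}\qquad
\limsup_{T\to\infty}\frac{\Lambda(T)^3\bar R(T)}{T}\ge c .
\]

(ii) The rounded policy with a uniformly distributed phase has $R^*(T)\le CT/\Lambda(T)^2$ for all $T$. With any fixed phase, it has $\bar R(T)\le CT/\Lambda(T)^3$ for all $T$.
\end{thm}

Each power of $\Lambda$ has its own source. The rounded policy gives a substantial share of play to an inferior arm only when its gap is $O(1/\Lambda(T))$, so each such pull costs $O(1/\Lambda(T))$. It does so only during an episode of exploration, and when either the phase or the best mean is random, a given horizon falls in an episode with probability $O(1/\Lambda(T))$. Finally, under the prior, a gap this small has probability $O(1/\Lambda(T))$.

Theorem \ref{thm:bayes} also measures how much it matters that the Gittins index depends on the discount factor. Let $A_t$ be the arm pulled in period $t$, and let
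\[
D(\beta)=(1-\beta)\,\E\sum_{t\ge1}\beta^{t-1}(\mu^*-\mu_{A_t})
\]
be the normalized discounted loss under the uniform prior.

\begin{cor}\label{cor:discount}
Every index policy has $\limsup_{\beta\to1}\Lambda\big(\frac1{1-\beta}\big)^3D(\beta)>0$. For the rounded policy this upper limit is finite.
\end{cor}

By comparison, a policy with $O(\sqrt T)$ regret at all horizons has $D(\beta)=O(\sqrt{1-\beta})$, and the Gittins policy for $\beta$ does at least as well. No single index comes close to this for all patient agents.

\section{Regret on Fixed Instances}

Following Lai and Robbins (1985), call a policy \emph{uniformly good} if $R(T;\nu)=o(T^\gamma)$ for every $\gamma>0$ and every Bernoulli instance $\nu$. We return to policies without a common shock, and measure regret on the scale of $L$.

\begin{defn}
For $0<q<p<1$, the policy's \emph{logarithmic order} at $(p,q)$ is
\[
s(p,q)=\liminf_{T\to\infty}\big[L(T)-L(R(T;p,q))\big]\ \ge0 .
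\]
\end{defn}

A higher order means lower regret. Regret $\ln^{[\sigma]}T$ has order $\sigma$. By Lemma \ref{lem:L}, the rates $T^\gamma$ and $\exp((\ln T)^\gamma)$ with $0<\gamma<1$ have order 0, while $(\ln T)^\gamma$ and $\exp((\ln\ln T)^\gamma)$ with $\gamma>0$ have order 1. The first result of this section gives policies whose order is positive everywhere.

\begin{prop}\label{prop:F}
Let $F:[0,1]\to[0,1]$ be strictly increasing, and use the index $F(\hat\mu_i(n))-L(n)$. For every instance, every arm $i$ with $\Delta_i>0$, and every $0<\eta<\Delta_i/2$,
\[
\E N_i(T)\le\ln^{[\sigma]}T+O(1),\qquad\text{where }\sigma=F(\mu^*-\eta)-F(\mu_i+\eta).
\]
\end{prop}

The choice of $F$ divides one logarithm among the possible gaps. The next theorem shows that no index policy has more than one logarithm to divide.

\begin{thm}\label{thm:fixed}
(i) Every uniformly good index policy satisfies
\begin{equation}\label{eq:budget}
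\sum_{j=1}^k s(p_j,p_{j-1})\le1\qquad\text{whenever }0<p_0<\dots<p_k<1 .
\end{equation}

(ii) Conversely, let $\tilde s$ be a continuous, strictly positive function on $\{(p,q):0<q<p<1\}$ that satisfies \eqref{eq:budget}. Then some uniformly good index policy has $s\ge\tilde s$.

(iii) The penalized policy with $\kappa=1$ is uniformly good and has $s(p,q)=p-q$.
\end{thm}

Taking $k=2$ in part (i) rules out polylogarithmic regret, as in Gore and Kalyanakrishnan (2026). Longer chains rule out regret $O(\ln^{[\sigma]}T)$ on all instances for any fixed $\sigma>0$, however small. In the other direction, Proposition \ref{prop:F} shows that the single policy in part (iii) has regret $o(r(T))$ on every instance, for every rate $r$ with $L(T)-L(r(T))\to0$. These rates include $\exp((\ln T)^\gamma)$ and $\exp\exp((\ln\ln T)^\gamma)$ for all $\gamma>0$.

\section{Concluding Discussion}

Restricting attention to index policies does not affect the optimal worst-case rate when the horizon is known. Ignorance of the horizon does not affect it when policies are unrestricted. Together, the two restrictions raise it from $\sqrt{KT}$ to $T\ln K/\Lambda(T)$. The reason is that an idle arm can return to play only when its rivals' indices decline. That decline must be fast enough to rescue a good arm that started badly, and it then also brings back arms that are already known to be slightly worse.

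We have not found the exact value of $c_K$ for fixed $K$, or the dependence of the constants in Theorem \ref{thm:bayes} on $K$. It would also be interesting to know how quickly the usual rates return when the agent may occasionally refresh the indices of idle arms.

\newpage
\begin{center}
{\LARGE Appendix}
\end{center}

\section{Proofs}

The only cited result that the proofs need is the inequality of Hoeffding (1963): for rewards in $[0,1]$ and $\eta>0$, each of $\PP(\hat\mu_i(n)-\mu_i\ge\eta)$ and $\PP(\mu_i-\hat\mu_i(n)\ge\eta)$ is at most $e^{-2n\eta^2}$. We write $\PP_p$ for probabilities that concern a single Bernoulli arm with mean $p$.

\subsection{Proof of Lemma \ref{lem:L}}

\begin{proof}
(i) For $0\le x\le1$, both $L(e^x)$ and $L(x)+1$ equal $x$. For $x\ge1$, the substitution $z=\ln y$ gives
\[
L(e^x)=1+\int_e^{e^x}\frac{dy}{y\ln y\,\Lambda(\ln y)}=1+L(x).
\]
The function $L$ is continuous and strictly increasing, and this identity makes it unbounded.

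(ii) Induction over the intervals $[1,e],[e,e^e],\dots$ shows that $\Lambda$ is continuous, nondecreasing, and at least 1. Hence $\Lambda(x)\ge\ln x$ for $x\ge e$. The same induction shows that $\Lambda(x)/x$ is nonincreasing. Indeed, it equals $1/x$ on $[1,e]$ and $(\ln x)/x$ on $[e,e^e]$. For $x\ge e^e$ it is the product of $\Lambda(\ln x)/\ln x$ and $(\ln x)^2/x$, and the second factor decreases for $x\ge e^2$. It follows that $\Lambda(x)/(\ln x)^2=\Lambda(\ln x)/\ln x$ is nonincreasing on $[e,\infty)$. It equals 1 at $x=e$, which gives the remaining inequalities.

(iii) Since $\Lambda$ is nondecreasing, for $x\ge y\ge1$ we have
\begin{equation}\label{eq:slope}
\frac{\ln(x/y)}{\Lambda(x)}\le L(x)-L(y)\le\frac{\ln(x/y)}{\Lambda(y)} .
\end{equation}
As $\Lambda\to\infty$, this gives $L(\gamma x)-L(x)\to0$. By part (i), $L(x^\gamma)-L(x)=L(\gamma\ln x)-L(\ln x)\to0$ as well. Finally, if $L(y)\le L(x)-\eta$, then $L(y)\le L(x^{\gamma/2})$ for large $x$, so $y\le x^{\gamma/2}$.
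\end{proof}

\subsection{Proof of Lemma \ref{lem:order}}

\begin{proof}
Suppose $b$ receives its $m$-th pull while $a$ has fewer than $n$ pulls. One of the first $m$ pulls of $b$ was made at index $J_b(m)$. In that period the index of $a$ was $I_a(n')$ for some $n'<n$, and $I_a(n')\ge J_a(n)>J_b(m)$. This contradicts the choice of $b$.

Now suppose at least $h$ arms $a\ne b$ have $J_a(n)>J_b(m)$, and consider the first $m+hn$ periods. If $b$ is pulled at least $m$ times, then each of these $h$ arms is pulled at least $n$ times. If not, then more than $hn$ periods go to other arms. In both cases at least $hn$ pulls go to arms whose gap is at least $p-q$.
\end{proof}

The argument is pathwise, so it also applies when there is a common shock.

\subsection{Proof of Proposition \ref{prop:chain}}

For any random element $J$ of the lexicographically ordered set $[-\infty,\infty]^d$ and any $\alpha\in[0,1]$, there is a \emph{quantile} $v$ with $\PP(J\ge v)\ge\alpha$ and $\PP(J\le v)\ge1-\alpha$. To construct it, take a quantile of the first coordinate. If that value is an atom, condition on it and repeat with the next coordinate and the residual probability. Otherwise choose the remaining coordinates arbitrarily.

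\begin{proof}
For each arm $i$, let $v_i$ be such a quantile of $J_i(n_0)$ under $\PP_{p_0}$. Let $v=\min_iv_i$, and let $a$ be an arm that attains the minimum. We claim that
\begin{equation}\label{eq:clear}
\PP_{p_j}\big(J_i(n_j)\ge v\big)\ge\alpha\qquad\text{for all arms $i$ and all }j=0,\dots,k.
\end{equation}
This holds for $j=0$ by the choice of $v$. Suppose it holds for $j-1$ and fails for $j$ at some arm $b$. Give $b$ mean $p_j$, and give every other arm mean $p_{j-1}$. The arms' running minima are independent. So with probability at least $w$, at least $h$ arms $i\ne b$ have $J_i(n_{j-1})\ge v$. Independently of this, $J_b(n_j)<v$ with probability greater than $1-\alpha$. Lemma \ref{lem:order} gives
\[
R(n_j+hn_{j-1};p_j,p_{j-1})>(1-\alpha)\,wh\,(p_j-p_{j-1})\,n_{j-1},
\]
contrary to \eqref{eq:link}. This proves \eqref{eq:clear}.

Now give $a$ mean $p^*$, and give every other arm mean $p_k$. The event $\{J_a(n_0)\le v\}$ depends on $U_a$ and on fewer than $n_0$ rewards. For each reward, the likelihood ratio of $p^*$ to $p_0$ is at least $1-p^*$. Therefore
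\[
\PP_{p^*}\big(J_a(n_0)\le v\big)\ge(1-p^*)^{n_0}\,\PP_{p_0}\big(J_a(n_0)\le v\big)\ge(1-\alpha)(1-p^*)^{n_0}.
\]
Fix an arm $b\ne a$. By \eqref{eq:clear} and independence, $J_b(n_k)\ge v\ge J_a(n_0)$ with probability at least $\alpha(1-\alpha)(1-p^*)^{n_0}$. Distinct arms never tie, so on this event $J_b(n_k)>J_a(n_0)$. Lemma \ref{lem:order}, with $a$ as the best arm and $h=1$, gives \eqref{eq:close}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:worst}}

We need two lemmas, and both are used again for Theorem \ref{thm:bayes}. The first supplies the scales for the lower bounds.

\begin{lem}\label{lem:scales}
Fix an integer $g\ge2$. Let $n_j=g^jn_0$, and let $k$ be the least odd integer with $\ln n_k\ge\exp(n_0^2)$. Then, as $n_0\to\infty$,
\[
\sum_{j=0}^{k-1}\frac1{\Lambda(n_j)}\le\frac2{\ln g}+o(1).
\]
\end{lem}

\begin{proof}
By \eqref{eq:slope}, $1/\Lambda(n_j)\le[L(n_j)-L(n_{j-1})]/\ln g$ for $j\ge1$. So the sum is at most $1/\Lambda(n_0)+[L(n_k)-L(n_0)]/\ln g$. For large $n_0$ we have $n_k\le g^2\exp(\exp(n_0^2))$. Lemma \ref{lem:L} then gives $L(n_k)\le L(n_0^2)+2+o(1)=L(n_0)+2+o(1)$.
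\end{proof}

The second lemma removes negligible terms from the upper bounds. For large $T$, let $M=T/(\ln T)^7$. Call arm $i$ \emph{heavy} if $N_i(T)\ge M+1$. Let $G$ be the event that
\[
|\hat\mu_i(n)-\mu_i|\le n^{-1/4}\qquad\text{for all arms $i$ and all }n\ge(\ln\ln T)^3 .
\]

\begin{lem}\label{lem:good}
Fix $K$ and let $T\to\infty$.

(i) Uniformly over instances and policies,
\[
R(T;\nu)\le\E\Big[\mathbf 1_G\sum_{i\text{ heavy}}\Delta_iN_i(T)\Big]+o\big(T/\Lambda(T)^3\big).
\]

(ii) $\Lambda(M)/\Lambda(T)\to1$.

(iii) Fix $\theta<2$. For large $T$, $L(n)\ge L(M)-\theta$ implies $n\ge(\ln\ln T)^3$.
\end{lem}

\begin{proof}
Arms that are not heavy contribute at most $K(M+1)$ to regret. By Hoeffding's inequality,
\[
\PP(G^c)\le2K\sum_{n\ge(\ln\ln T)^3}e^{-2\sqrt n}=O\big(e^{-(\ln\ln T)^{3/2}}\big)=o\big((\ln T)^{-7}\big).
\]
Since $\Lambda(T)^3\le(\ln T)^6$, part (i) follows. Part (ii) follows from Lemma \ref{lem:L}(ii), because $\ln M/\ln T\to1$. For part (iii), Lemma \ref{lem:L} gives $L(M)=L(T)+o(1)$ and $L((\ln\ln T)^3)=L(T)-2+o(1)$.
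\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:worst}]
\textbf{Step 1. A family of lower bounds.} Fix $\alpha\in(0,1)$ and integers $1\le h\le K-1$ and $g\ge2$. We show that
\begin{equation}\label{eq:cstar}
c_K\ge c^*:=\frac{(1-\alpha)\,wh\ln g}{2(g+h)} .
\end{equation}
Suppose instead that some index policy has $R(T;p,q)\le cT/\Lambda(T)$ for all $p>q$ and all $T\ge T_0$, where $0<c<c^*$. Choose $\eta>0$ with $c/c^*<1-3\eta$. Take $n_0\ge T_0$ large, and define $n_j$ and $k$ as in Lemma \ref{lem:scales}. Set $p_0=\eta$, $p^*=1-\eta$, and
\[
p_j-p_{j-1}=\frac{c\,(g+h)}{(1-\alpha)\,wh\,\Lambda(n_{j-1})}\qquad\text{for }j=1,\dots,k .
\]
Lemma \ref{lem:scales} gives $p_k-p_0\le c/c^*+o(1)$, so $p_k\le1-2\eta$ when $n_0$ is large. Since $n_j+hn_{j-1}=(g+h)n_{j-1}$ and $\Lambda$ is nondecreasing, the assumed regret bound implies \eqref{eq:link}. Proposition \ref{prop:chain} gives
\[
R(n_0+n_k;p^*,p_k)\ge\alpha(1-\alpha)\,\eta^{n_0+1}\,n_k .
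\]
By assumption, the same regret is at most $2cn_k/\Lambda(n_k)\le2cn_k/\ln n_k\le2c\,e^{-n_0^2}n_k$. For large $n_0$ the two bounds conflict. This proves \eqref{eq:cstar}.

\textbf{Step 2. Choice of parameters.} Take $\alpha=1/2$, $h=\lfloor K/2\rfloor$, and $g=2h$. The symmetry of the binomial distribution gives $w\ge1/2$, so $c^*\ge\ln(2h)/24$. Since $2h\ge\max(2,K-1)\ge K^{3/5}$, we get $c_K\ge(\ln K)/40$.

For large $K$, take $\alpha=1/\ln K$, $h=\lfloor K/(2\ln K)\rfloor$, and $g=\lfloor K/(\ln K)^2\rfloor$. Then $w\to1$ by Chebyshev's inequality, $h/(g+h)\to1$, and $\ln g/\ln K\to1$. Hence $\liminf_Kc_K/\ln K\ge1/2$.

\textbf{Step 3. The upper bound.} Use the penalized policy with $\kappa>1/2$, and let $b$ be a best arm. Let $i\ne b$ be heavy, and consider its last pull in the first $T$ periods. At that time $i$ had $m=N_i(T)-1\ge M$ earlier pulls, and $b$ had some number $n\le T$ of pulls. We have $n\ge1$ because an unpulled arm has an infinite index. Thus
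\begin{equation}\label{eq:last}
\hat\mu_i(m)-\kappa L(m)\ge\hat\mu_b(n)-\kappa L(n).
\end{equation}
Sample means lie in $[0,1]$, so $L(n)\ge L(M)-1/\kappa$. As $1/\kappa<2$, Lemma \ref{lem:good}(iii) gives $n\ge(\ln\ln T)^3$ for large $T$. On $G$, inequality \eqref{eq:last} then implies
\[
\Delta_i\le m^{-1/4}-\kappa L(m)+n^{-1/4}+\kappa L(n).
\]
The function $x^{-1/4}+\kappa L(x)$ is increasing for large $x$, because $\Lambda(x)\le(\ln x)^2$. So we may replace $n$ by $T$. Using \eqref{eq:slope} and $\ln(N_i(T)/m)\le1/M$, we obtain
\[
\Delta_i\le2M^{-1/4}+\frac{\kappa}{M}+\frac{\kappa\ln(T/N_i(T))}{\Lambda(M)} .
\]
Multiply by $N_i(T)$ and sum over the heavy arms other than $b$. The terms $N_i(T)\ln(T/N_i(T))$ are nonnegative. Their sum over all arms is $T$ times the entropy of a distribution on $K$ points, so it is at most $T\ln K$. By parts (i) and (ii) of Lemma \ref{lem:good},
\[
R(T;\nu)\le(\kappa+o(1))\frac{T\ln K}{\Lambda(T)}
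\]
uniformly in $\nu$. Letting $\kappa$ decrease to $1/2$ gives $c_K\le(\ln K)/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bayes}}

\begin{proof}[Proof of part (i)]
Let $c>0$ be a small constant that depends only on $K$. Suppose that one of the following holds for all large $T$:
\[
\text{(W)}\quad R^*(T)\le\frac{cT}{\Lambda(T)^2},\qquad\qquad
\text{(B)}\quad\bar R(T)\le\frac{cT}{\Lambda(T)^3}.
\]
We derive a contradiction. In place of a single chain of means, we track the measure of the set of means at which an arm holds a threshold.

\textbf{Step 1. The threshold.} Take $n_0$ large, and define $n_j$ and $k$ as in Lemma \ref{lem:scales} with $g=2$. Let $a_j$ be arm 1 when $j$ is even and arm 2 when $j$ is odd. Let $Q=[1/4,1/2]$. When the mean of arm 1 is drawn uniformly from $Q$, let $v=v(\omega)$ be a quantile of the conditional law of $J_1(n_0)$ given $\omega$, chosen measurably in $\omega$, with
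\[
\PP\big(J_1(n_0)\ge v\mid\omega\big)\ge3/4
\qquad\text{and}\qquad
\PP\big(J_1(n_0)\le v\mid\omega\big)\ge1/4 .
\]
Define the random sets
\[
S_j=\big\{q\in Q:\ \PP_q\big(J_{a_j}(n_j)\ge v\mid\omega\big)\ge1/2\big\},
\]
and write $|S_j|$ for their Lebesgue measures. If $S_0$ fills a fraction $f$ of $Q$, then $3/4\le f+(1-f)/2$. Hence $|S_0|\ge1/8$.

\textbf{Step 2. One link.} For $q\in Q$, $0<\delta\le1/4$, and $z\in[0,1/4]^{K-2}$, let $\nu_j(q,\delta,z)$ be the Bernoulli instance in which $a_j$ has mean $q$, $a_{j+1}$ has mean $q+\delta$, and the other arms have means $z$. The arms are independent given $\omega$. So if $q\in S_j$ and $q+\delta\in Q\setminus S_{j+1}$, then $J_{a_j}(n_j)\ge v>J_{a_{j+1}}(n_{j+1})$ with conditional probability at least $1/4$. Lemma \ref{lem:order} with $h=1$ gives
\[
R\big(3n_j;\nu_j(q,\delta,z)\big)\ge\frac{\delta n_j}4\,\PP\big(q\in S_j,\ q+\delta\in Q\setminus S_{j+1}\big).
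\]
For each $q\in S_j$, the point $q+\delta$ lies in $S_{j+1}$, in $Q\setminus S_{j+1}$, or outside $Q$. The last case covers a set of measure at most $\delta$. Integrating over $q$ yields
\begin{equation}\label{eq:loss}
\E|S_j|-\E|S_{j+1}|\le\delta+\frac4{\delta n_j}\int_QR\big(3n_j;\nu_j(q,\delta,z)\big)\,dq .
\end{equation}

Let $\delta_j=1/(200\Lambda(n_j))$. Under (W), take $\delta=\delta_j$. The right side of \eqref{eq:loss} is then at most $\delta_j+600c/\Lambda(n_j)$. Under (B), average \eqref{eq:loss} over $\delta\in[\delta_j,2\delta_j]$ and over $z$. The map $(q,\delta)\mapsto(q,q+\delta)$ preserves measure, so the average of the right side is at most
\[
2\delta_j+\frac{4^{K-1}\bar R(3n_j)}{\delta_j^2\,n_j}\le2\delta_j+\frac{4^K\cdot200^2\,c}{\Lambda(n_j)} .
\]
If $c$ is small enough, both bounds are at most $1/(48\Lambda(n_j))$. Since $2/\ln2<3$, Lemma \ref{lem:scales} gives $\E|S_k|\ge1/8-3/48=1/16$ for large $n_0$.

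\textbf{Step 3. Closing the chain.} Give arm 1 a mean $p\in[5/8,3/4]$, arm 2 a mean $q\in Q$, and the other arms means $z$. For each reward, the likelihood ratio of $p$ to any point of $Q$ is at least $1/3$. Hence $\PP_p(J_1(n_0)\le v\mid\omega)\ge3^{-n_0}/4$. Since $k$ is odd, $a_k$ is arm 2. When $q\in S_k$, we therefore have $J_2(n_k)>J_1(n_0)$ with conditional probability at least $3^{-n_0}/8$. The gap $p-q$ is at least $1/8$, so by Lemma \ref{lem:order} the regret at horizon $n_0+n_k$ is at least $3^{-n_0}n_k\,\PP(q\in S_k)/64$. Integrating over $p$, $q$, and $z$,
\[
\bar R(n_0+n_k)\ge\frac{3^{-n_0}\,n_k}{64\cdot8\cdot16\cdot4^{K-2}} .
\]
On the other hand, each of (W) and (B) implies $\bar R(n_0+n_k)\le2cn_k/\ln n_k\le2c\,e^{-n_0^2}n_k$. This is a contradiction for large $n_0$.
\end{proof}

\begin{proof}[Proof of part (ii)]
Regret is at most $T$, so it suffices to treat large $T$. Fix the phase $\omega$ and an instance with a best arm $b$. Let $\delta=2M^{-1/4}$ and $\lambda=\Lambda(M)/2$. Let $u\in(0,1]$ be the distance from $\mu^*-2L(T)+\omega$ to the next strictly larger integer.

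Consider the last pull of a heavy arm $i$ with $\Delta_i>\delta$, and define $m=N_i(T)-1$ and $1\le n\le T$ as in Step 3 of the proof of Theorem \ref{thm:worst}. Then
\begin{equation}\label{eq:floors}
\lfloor B_i(m)-2L(m)+\omega\rfloor\ge\lfloor B_b(n)-2L(n)+\omega\rfloor .
\end{equation}
Both estimates lie in $[0,2]$, so $L(n)\ge L(M)-3/2$, and Lemma \ref{lem:good}(iii) gives $n\ge(\ln\ln T)^3$. On $G$ we thus have
\[
B_i(m)\le\mu_i+\delta<\mu^*\le B_b(n).
\]
Arm $i$ was chosen although its second coordinate was lower, so \eqref{eq:floors} is strict. Its left side is then an integer that strictly exceeds $B_b(n)-2L(n)+\omega\ge\mu^*-2L(T)+\omega$. It follows that
\[
\mu^*-2L(T)+\omega+u\le\mu_i+\delta-2L(m)+\omega .
\]
By \eqref{eq:slope}, $u+\Delta_i-\delta\le2[L(T)-L(m)]\le\ln(T/m)/\lambda$. Since $\lambda\delta\to0$ and $m\ge M$, we conclude that $N_i(T)\le2Te^{-\lambda(u+\Delta_i)}$ for large $T$.

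Arms with $\Delta_i\le\delta$ contribute at most $\delta T$ to regret. By Lemma \ref{lem:good}(i), the regret with phase $\omega$ is therefore at most
\begin{equation}\label{eq:rounded}
2Te^{-\lambda u}\sum_i\Delta_ie^{-\lambda\Delta_i}+o\big(T/\Lambda(T)^3\big),
\end{equation}
uniformly in $\omega$ and in the instance.

If $\omega$ is uniform then so is $u$, and $\E e^{-\lambda u}\le1/\lambda$. Also $\Delta_ie^{-\lambda\Delta_i}\le1/\lambda$. The first term of \eqref{eq:rounded} thus has expectation at most $2KT/\lambda^2$.

For Bayes regret, fix $\omega$ and an ordered pair of distinct arms $(b,i)$, and integrate over the means for which $b$ is best. Given $\mu_b$, the integral of $\Delta_ie^{-\lambda\Delta_i}$ over the other means is at most $\int_0^\infty xe^{-\lambda x}dx=1/\lambda^2$. As $\mu_b$ ranges uniformly over $[0,1]$, so does $u$, and the integral of $e^{-\lambda u}$ is at most $1/\lambda$. The first term of \eqref{eq:rounded} thus has prior mean at most $2K^2T/\lambda^3$. Since $\lambda/\Lambda(T)\to1/2$, both claims follow.
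\end{proof}

\subsection{Proof of Corollary \ref{cor:discount}}

\begin{proof}
If $\beta=1-1/T$, then $\beta^{t-1}\ge1/e$ for $t\le T$. Hence $D(\beta)\ge\bar R(T)/(eT)$, and the first claim follows from Theorem \ref{thm:bayes}(i).

For the second claim, let $H=1/(1-\beta)$. Summation by parts gives $D(\beta)=H^{-2}\sum_{T\ge1}\beta^{T-1}\bar R(T)$. The terms with $T\le\sqrt H$ contribute at most $1/H$. Since $\sum_TT\beta^{T-1}=H^2$, Theorem \ref{thm:bayes}(ii) bounds the other terms by $C/\Lambda(\sqrt H)^3$. For large $H$ this is at most $64C/\Lambda(H)^3$, by Lemma \ref{lem:L}(ii).
\end{proof}

\subsection{Proof of Proposition \ref{prop:F}}

\begin{proof}
Note that $0<\sigma\le1$, and let $b$ be a best arm. Consider a pull of arm $i$ in the first $T$ periods, made when $i$ has $m\ge1$ earlier pulls and $b$ has $n$ pulls. Then $1\le n\le T$ and
\[
F(\hat\mu_i(m))-L(m)\ge F(\hat\mu_b(n))-L(n).
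\]
Different pulls of $i$ have different values of $m$, and each falls in one of three cases.

\emph{Case 1:} $\hat\mu_i(m)>\mu_i+\eta$. The expected number of such pulls is at most $\sum_{m\ge1}e^{-2m\eta^2}<\infty$.

\emph{Case 2:} $\hat\mu_i(m)\le\mu_i+\eta$ and $\hat\mu_b(n)\ge\mu^*-\eta$. Then $L(m)\le L(T)-\sigma$, so there are at most $\ln^{[\sigma]}T$ such pulls.

\emph{Case 3:} $\hat\mu_i(m)\le\mu_i+\eta$ and $\hat\mu_b(n)<\mu^*-\eta$. Since $0\le F\le1$,
\[
L(m)\le L(n)+F(\mu_i+\eta)\le L(n)+1-\sigma .
\]
By Lemma \ref{lem:L}(i), this says $m\le\exp(\ln^{[\sigma]}n)$. The expected number of such pulls is therefore at most
\[
\sum_{n\ge1}\PP\big(\hat\mu_b(n)<\mu^*-\eta\big)\exp\big(\ln^{[\sigma]}n\big)\le\sum_{n\ge1}\exp\big(\ln^{[\sigma]}n-2n\eta^2\big).
\]
This sum is finite, because $\ln^{[\sigma]}n=o(n)$ by Lemma \ref{lem:L}(iii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:fixed}}

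\begin{proof}
(i) Suppose \eqref{eq:budget} fails for some $p_0<\dots<p_k$. Choose finite numbers $\sigma_j\ge0$ with $\sum_j\sigma_j>1$, such that for each $j$ either $\sigma_j=0$ or $\sigma_j<s(p_j,p_{j-1})$. Let $n_0\to\infty$, and define
\[
n_j=\big\lceil L^{-1}\big(L(n_{j-1})+\sigma_j\big)\big\rceil\qquad\text{for }j=1,\dots,k .
\]
We claim that $R(n_j+n_{j-1};p_j,p_{j-1})=o(n_{j-1})$. If $\sigma_j=0$, then $n_j=n_{j-1}$, and the claim holds because the policy is uniformly good. Otherwise, Lemma \ref{lem:L}(iii) gives $L(n_j+n_{j-1})=L(n_{j-1})+\sigma_j+o(1)$. By the definition of $s$, there is then an $\eta>0$ such that, for large $n_0$,
\[
L\big(R(n_j+n_{j-1};p_j,p_{j-1})\big)\le L(n_{j-1})-\eta .
\]
The claim again follows from Lemma \ref{lem:L}(iii).

Thus \eqref{eq:link} holds with $\alpha=1/2$ and $h=1$ when $n_0$ is large. Fix $p^*\in(p_k,1)$. Proposition \ref{prop:chain} gives
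\[
R(n_0+n_k;p^*,p_k)\ge\tfrac14(p^*-p_k)(1-p^*)^{n_0}\,n_k .
\]
We have $L(\ln n_k)=L(n_k)-1\ge L(n_0)+\big(\sum_j\sigma_j-1\big)$, so $n_0=o(\ln n_k)$. The regret above is therefore at least $n_k^{1-o(1)}$, at a horizon of at most $2n_k$. It is a maximum over $K$ fixed instances, so the policy is not uniformly good, a contradiction.

(ii) For $x\in[0,1]$, let $F(x)$ be the supremum of $\sum_j\tilde s(p_j,p_{j-1})$ over all chains $0<p_0<\dots<p_k<1$ with $p_k\le x$, and set $F(0)=0$. Then $F$ is nondecreasing, and by hypothesis it takes values in $[0,1]$. Let $0<q<p<1$. Any chain that ends at or below $q$ can be extended to $q$ and then to $p$, so
\[
F(p)-F(q)\ge\tilde s(p,q)>0 .
\]
In particular $F$ is strictly increasing. By Proposition \ref{prop:F} and Lemma \ref{lem:L}(iii), the policy with index $F(\hat\mu_i(n))-L(n)$ is uniformly good, and for all small $\eta>0$ it has
\[
s(p,q)\ge F(p-\eta)-F(q+\eta)\ge\tilde s(p-\eta,q+\eta).
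\]
Letting $\eta\to0$ and using the continuity of $\tilde s$ gives $s\ge\tilde s$.

(iii) Proposition \ref{prop:F} with $F(x)=x$ shows in the same way that the policy is uniformly good and has $s(p,q)\ge p-q$ everywhere. For small $\eta>0$, apply part (i) to the chain $\eta<q<p<1-\eta$. This gives
\[
s(p,q)\le1-(q-\eta)-(1-\eta-p)=p-q+2\eta ,
\]
and letting $\eta\to0$ completes the proof.
\end{proof}

\end{document}
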